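# Complete circle-invariant self-dual Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete self-dual Einstein four-manifolds of negative scalar curvature which carry a semi-free isometric circle action with proper moment map. No boundary at infinity is assumed. These manifolds fall into five families. They correspond bijectively to triples consisting of a closed Riemann surface, a holomorphic line bundle and a measure without atoms, subject to explicit numerical conditions. The Heisenberg-invariant examples arise from constant densities on a torus, and their one-loop parameter is proportional to the mass.

## 1 Introduction

Most known complete self-dual Einstein metrics were found by imposing enough symmetry to make the equations ordinary or linear [Pe, CP, CaS]. Cortés and Murcia [CM], following Cortés and Saha [CS], treated the three-dimensional Heisenberg group. In Riemannian signature their complete solutions are the complex hyperbolic plane and its one-loop deformation, known in string theory as the one-loop deformed universal hypermultiplet [AMTV].

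It is natural to ask which complete metrics appear when only the center of the Heisenberg group is kept. In string theory this is the symmetry left unbroken by D-instantons. By Przanowski [Pr] and Tod [To], the problem is then governed by the nonlinear $\mathrm{SU}(\infty)$ Toda equation.

The closest earlier work solves this equation for regular boundary values. Li and Liu obtained Poincaré–Einstein metrics on line bundles over surfaces of positive genus [LL1], and metrics with one Poincaré–Einstein end and one cusp [LL2]. Chang and Liu [ChL] obtained Poincaré–Einstein metrics on the four-ball. In these papers the metric has a conformal boundary by assumption. This excludes even the complex hyperbolic plane.

The purpose of this article is to determine the complete metrics without any assumption of this kind. We normalize $\mathrm{Ric}^g=-3g$ and orient the connected manifold $M$ so that $\mathrm W^+=0$, which is opposite to the convention of [CM]. Let $X$ be the generator, of period $2\pi$, of an effective isometric circle action. Its moment map is the self-dual two-form $\mu=(\mathrm dX^\flat)^+$, and we put $t=|\mu|/\sqrt2$. We call $(M,g,X)$ a *proper circle four-manifold* if the action is free outside its fixed set and $t^{-1}([\alpha,\beta])$ is compact whenever $0<\alpha<\beta<\infty$.

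**Theorem 1.1.** *Complete proper circle four-manifolds, up to isometries preserving the orientation and $X$, are in bijection with the isomorphism classes of triples $(\Sigma,L,\nu)$ of the following kind:*

- *$\Sigma$ is a closed Riemann surface of genus $p$;*
- *$L$ is a holomorphic line bundle of degree $a$ over $\Sigma$;*
- *$\nu\ge0$ is a Radon measure on $\Sigma$ without atoms, of total mass $4\pi m$;*
- *one row of the table below holds.*

*In the last two rows a conformal metric of curvature one on $\Sigma$ is part of the data.*

| Type | $p$ | $a$ | $m$ | $z_1$ | $M$ |
|---|---|---|---|---|---|
| cusp | $1$ | $a\ge0$ | $m\ge0,\ a+m>0$ | $\infty$ | $\mathbb R\times$(circle bundle of $L$) |
| bolt | any | $a\le p-1,\ a<2p-2$ | $p-1-a$ | $1$ | disc bundle of Euler number $a$ |
| $(1,1)$-nut | $0$ | $-1$ | $1/4$ | $1/2$ | $\mathbb R^4$ |
| $(1,-1)$-nut | $0$ | $1$ | $m\ge0$ | $\infty$ | $\mathbb R^4$ |
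| ring | $0$ | $0$ | $m>0$ | $\infty$ | $S^1\times\mathbb R^3$ |

*On a dense open set, with $z=1/t\in(0,z_1)$, the metric is*
$$g=\frac1{z^2}\Big(V(\mathrm dz^2+w\,h)+V^{-1}\theta^2\Big),\qquad V=1-\frac{z\,w_z}{2w}. \tag{1}$$
*Here $h$ is a conformal metric of constant curvature $K$ on $\Sigma$, and $\theta$ is a connection form inducing $L$. The function $w$ is the unique admissible solution (Definition 3.1) of*
$$w_{zz}+\Delta_h\log w=2K \tag{2}$$
*such that $w(z,\cdot)\,\mathrm dA_h\to\nu$ weakly as $z\to0$.*

This resembles the Herglotz theorem for positive harmonic functions: completeness produces a boundary measure, and the measure determines the metric. The Poincaré–Einstein metrics of [LL1, LL2, ChL] with $\mathrm W^+=0$ and semi-free action correspond to regular positive densities. The theorem allows every atomless measure, however singular, and shows that nothing else occurs.

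**Corollary 1.2.** *Fix an elliptic curve $\Sigma$ and a line bundle $L$ of degree $a\geq1$. The complete proper circle four-manifolds with these data are parametrized, up to automorphisms of $(\Sigma,L)$, by the convex cone of finite atomless measures on $\Sigma$. The zero measure gives a quotient of the complex hyperbolic plane. The constant density of mass $4\pi m$ gives a quotient of the one-loop deformed universal hypermultiplet with parameter $\gamma=m/a$.*

Equation (2) is an elliptic relative of the Ricci flow $w_z=\Delta_h\log w-2K$ on surfaces. For that flow, the correspondence with atomless measures is due to Topping–Yin [TY1, TY2] and Peachey–Topping [PT]. In the compact case existence and uniqueness go back to Guedj–Zeriahi [GZ] and Di Nezza–Lu [DL]. The subsolution and the shift argument of Section 4 are adapted from these last two papers.

Two limitations should be stated. We do not treat actions with nontrivial finite isotropy or non-proper moment map. Moreover, all our manifolds have infinite volume, so we do not settle whether there is a complete self-dual Einstein manifold of finite volume that is not locally symmetric.

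The article is organized as follows. Section 2 reduces the classification to equation (2) over a closed surface. Section 3 treats smooth boundary values and the geometry at $z=z_1$. Section 4 studies the limit $z\to0$ and proves Theorem 1.1.

## 2 Circle actions and circle four-manifolds

In this section we recall the local form of the metric and determine the global structure of the action. We write $\Delta=\Delta_h$, with non-positive spectrum, and $\bar f$ for the mean of $f$ over $\Sigma$.

### 2.1 The Toda form

**Proposition 2.1** (Przanowski [Pr], Tod [To]; see also [LL2, Section 2]). *Let $\mathrm{Ric}^g=-3g$ and $\mathrm W^+=0$, and let $X$ be a Killing field. On $\{t>0\}$ the metric $z^2g$, $z=1/t$, is Kähler with Kähler form $-z^3\mu$, and $X$ is holomorphic with Hamiltonian $z$. Where $X\ne0$, the metric has locally the form (1), where $h$ is a metric of constant curvature $K$ on the Kähler quotient, $w$ solves (2), $\theta(X)=1$ and*
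$$\mathrm d\theta=(Vw)_z\,\mathrm dA_h-\mathrm dz\wedge *_h\,\mathrm d_\Sigma V. \tag{3}$$
*Conversely, every positive solution of (2) with $V>0$ defines such a metric, with $t=1/z$.*

Direct computation gives
$$(Vw)_{zz}+\Delta V=0,\qquad \Delta_gz=-2z,\qquad |\nabla\log z|_g^2=1/V. \tag{4}$$
Note that $V\ge0$ means that $w/z^2$ is non-increasing in $z$.

Suppose that $\Sigma$ is closed. By (3), the restrictions of $\theta$ to two levels of $z$ differ by a complex gauge transformation. They therefore define one holomorphic line bundle $L$, of degree $\frac1{2\pi}\int_\Sigma\mathrm d\theta$. For given $w$, the bundle $L$ determines $\theta$ up to gauge, and every $L$ of this degree occurs.

### 2.2 Circle four-manifolds

We take $K\in\{1,0,-1\}$, and we let the area $|\Sigma|$ be $4\pi$ when $K=0$.

**Proposition 2.2.** *Let $(M,g,X)$ be a complete proper circle four-manifold. Then $M$ is the metric completion of a principal circle bundle over $(0,z_1)\times\Sigma$, with $\Sigma$ closed, on which $g$ has the form (1). With $a=\deg L$ and some $m\geq0$,*
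$$\bar w=A(z):=\frac{4\pi}{|\Sigma|}\big((1-p)z^2+az+m\big),\qquad \int_\Sigma Vw\,\mathrm dA_h=4\pi\Big(\frac{az}2+m\Big). \tag{5}$$
*Either $(p,a,m,z_1)$ is as in the bolt row or the $(1,1)$-nut row of the table, or else*
$$z_1=\infty,\qquad p\le1,\qquad a\ge0,\qquad a+m>0.$$

*Proof.* At a fixed point with weights $(k,l)$ we have $t=|k+l|$. Hence $t=1$ on fixed surfaces, and $t\in\{0,2\}$ at isolated fixed points. The Killing identity gives $\nabla_Y\mu=\pm2(X^\flat\wedge Y^\flat)^+$, which has rank three in $Y$ where $X\neq0$. So $\{t=0\}$ consists of curves and points, and its complement $M^*$ is connected and dense.

The function $z:M^*\to(0,\infty)$ is proper. Its critical points are the fixed points, and its Hessian there is determined by the weights $\pm(1,0)$ or $\pm(1,1)$. It is thus definite in the normal directions, and it is negative because $\Delta_gz<0$.

Take a component of a regular level and follow the gradient flow. Downwards it reaches every $z>0$. Upwards it either reaches every $z<\infty$ or converges to one critical component. The set swept out, together with this component, is open and closed, so it equals $M^*$. The gradient is proportional to the holomorphic field $JX$, so the flow identifies all Kähler quotients with one Riemann surface $\Sigma$. This proves the first assertion.

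Integrating (2) over $\Sigma$ gives (5) for some constants $a$ and $m$. Then (3) shows that $a=\deg L$, and $w>0$ gives $m\ge0$. If $z_1=\infty$, the positivity of both expressions in (5) gives the last alternative.

Let $z_1<\infty$. The quotient of a level has area form $z^{-2}Vw\,\mathrm dA_h$, and $1/V=z^2|X|^2$. Hence $A(z_1)=0$.

At a fixed surface $z_1=1$, so $m=p-1-a$. The area of that surface is $4\pi(a/2+m)=2\pi(2p-2-a)$, which must be positive.

At an isolated fixed point $z_1=1/2$ and $p=0$, and the areas of the quotients tend to zero. Thus $\frac14+\frac a2+m=0=\frac a4+m$, that is, $a=-1$ and $m=\frac14$. ∎

## 3 The Toda equation over a closed surface

From now on we fix $\Sigma$, $h$, $A$ and $z_1$ as in the conclusion of Proposition 2.2. Solutions of (2) are always smooth and positive.

**Definition 3.1.** A solution $w$ on $(0,z_1)\times\Sigma$ is *admissible* if $\bar w=A$, $V>0$ and, in the case $p=0$, $z_1=\infty$, also $w/z^2\to1$ as $z\to\infty$.

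Lemma 3.5 will show that the last condition is only a choice of $h$.

When $w$ lies between positive constants, (2) is a uniformly elliptic equation in divergence form. The De Giorgi–Nash and Schauder estimates [GT] then bound all derivatives of $w$. We refer to this, also for rescaled versions of (2), as *elliptic estimates*.

### 3.1 Comparison and smooth boundary values

**Lemma 3.2.** *Let $D$ be $\Sigma$ or a closed disc in $\Sigma$. Let $w_1,w_2>0$ be smooth on $I\times D$, equal on $I\times\partial D$, and such that*
$$(w_1)_{zz}+\Delta\log w_1\ \ge\ (w_2)_{zz}+\Delta\log w_2.$$
*Then $f(z)=\int_D(w_1-w_2)_+$ is convex on the interval $I$.*

*Proof.* Put $u=\log w_1-\log w_2$. Kato's inequality gives $f''\ge\int_{\{u>0\}}(w_1-w_2)_{zz}\ge-\int_{\{u>0\}}\Delta u\ge0$. ∎

In particular $w_1\le w_2$ if $f$ tends to zero at both ends of $I$. At an infinite end it suffices that $f=o(z)$.

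**Lemma 3.3.** *Let $w$ be a solution on $[\alpha,\beta)\times\Sigma$ with $\bar w=A$. Assume one of the following:*

1. *$\beta<z_1$ and $w\to A(\beta)$ uniformly as $z\to\beta$;*
2. *$\beta=z_1<\infty$;*
3. *$\beta=\infty$ and $\int_\Sigma|w-A|=o(z)$.*

*Then $C^{-1}A\le w\le CA$ and $|w-A|\le C$. The constant depends on the $C^1$ norm of $\log w(\alpha,\cdot)$, but not on $\beta$.*

*Proof.* If $z_1=\infty$, compare $w$ with the solutions
$$A-A(\alpha)+\min w(\alpha,\cdot)\qquad\text{and}\qquad A-A(\alpha)+\max w(\alpha,\cdot). \tag{6}$$
If $z_1<\infty$ and $K\le0$, compare $w$ with $\lambda A$. This is a supersolution for $\lambda\ge1$ and a subsolution for $\lambda\le1$.

For $z_1<\infty$ and $K=1$ we use the reflection argument of Bartz, Struwe and Ye [BSY]. Let $R$ be the conformal reflection in the boundary of a round disc $D$ of radius $r$, and write $R^*h=Jh$. Then $w^R=J\cdot(w\circ R)$ solves (2) and equals $w$ on $\partial D$.

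If $x\in D$ and $Rx$ have distances $\rho$ and $\rho'$ from the center, then $J(x)=(\sin\rho'/\sin\rho)^2$. From this one checks that, for any given $\ell$, one has $\log J(x)\ge\ell\,\mathrm{dist}(x,Rx)$ on $D$ once $r$ is small. Take for $\ell$ the Lipschitz constant of $\log w(\alpha,\cdot)$. Then $w^R\ge w$ on $D$ at $z=\alpha$, and hence for all $z$ by Lemma 3.2.

Taking the outward normal derivative on $\partial D$ gives $\partial_n\log w\ge-2\cot r$. Every unit vector is such a normal, so $|\nabla_h\log w|\le2\cot r$. Since $\bar w=A$, the claim follows. ∎

**Proposition 3.4.** *Let $w_0>0$ be smooth with $\bar w_0=A(0)$. There is an admissible solution, smooth up to $z=0$, with $w(0,\cdot)=w_0$. For every $Z\in(0,z_1)$ it satisfies*
$$V\ge\min\Big\{\tfrac18,\ \min_{z=Z}V\Big\}\qquad\text{on }[0,Z]\times\Sigma. \tag{7}$$

*Proof.* Fix $\beta<z_1$. We solve (2) on $[0,\beta]\times\Sigma$ with boundary values $(1-\sigma)A(0)+\sigma w_0$ and $A(\beta)$, by continuity in $\sigma\in[0,1]$. For $\sigma=0$ the solution is $A$. The linearization $q\mapsto(wq)_{zz}+\Delta q$ is invertible, because its adjoint $w\,\partial_z^2+\Delta$ obeys the maximum principle. Every solution has mean $A$, so Lemma 3.3 and elliptic estimates give closedness. The bounds do not depend on $\beta$, and we let $\beta\to z_1$.

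For $\lambda>1$ the function $w^\lambda(z,\cdot)=\lambda^{-2}w(\lambda z,\cdot)$ solves (2), and $w^\lambda\le w$ at $z=0$. If $z_1<\infty$, then $w^\lambda\to0$ as $z\to z_1/\lambda$. If $z_1=\infty$, then $w^\lambda-w$ is bounded above, since $a\ge0$. Lemma 3.2 gives $w^\lambda\le w$, that is, $V\ge0$. By (4), (5) and the strong maximum principle, $V>0$.

Finally, put $f=\log z$ and $Q=|\nabla f|_g^2=1/V$, so that $\Delta_gf=-2-Q$. At an interior maximum of $Q$, Bochner's formula gives
$$0\ge|\nabla^2f|^2-3Q\ge\tfrac14(2+Q)^2-3Q,$$
whence $Q<8$. As $V=1$ at $z=0$, this proves (7). ∎

### 3.2 Solutions on a half-line

Let $w$ be a solution with $\bar w=A$ and $V\ge0$. Take a smooth $\eta\ge0$ supported in $[\alpha,\beta]\subset(0,z_1)$ with $\int\eta=1$, and put $U_\eta=\int\eta\log w\,\mathrm dz$. Equation (2) and Jensen's inequality give
$$\Delta U_\eta=2K-\int\eta''w\,\mathrm dz,\qquad \overline{U_\eta}\le\log\max_{[\alpha,\beta]}A. \tag{8}$$
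The monotonicity of $w/z^2$ gives
$$\log w\le U_\eta+2\log\frac z\alpha\quad(z\ge\beta),\qquad\qquad \log w\ge U_\eta-2\log\frac\beta z\quad(z\le\alpha). \tag{9}$$
The first inequality, with $\bar w=A$, also bounds $\max U_\eta$ from below. Thus a bound on the oscillation of $U_\eta$ bounds $w$ from above for $z\geq\beta$ and from below for $z\leq\alpha$.

**Lemma 3.5.** *Let $z_1=\infty$, and let $w$ be a solution with $\bar w=A$ and $V>0$.*

1. *If $p=1$, then $\int_\Sigma|w-A|=o(z)$.*
2. *If $p=0$, then $z^{-2}w\,h$ converges to a metric of curvature one. If we choose this metric as $h$, then $w-A=O(z^{-\epsilon})$, together with all derivatives along $z\partial_z$ and $\Sigma$. Here $\epsilon=0$ if $a>0$, and $\epsilon=\frac12$ if $a=0$.*

*Proof.* In both cases $w\le Cz^2$ for $z\ge1$. We apply (8) and (9) to $Z^{-1}\eta(z/Z)$ with $Z\to\infty$, and we call the resulting function $U$.

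(1) Take $\eta$ supported in $[1-\delta,1]$. The functions $w/z^2$ are bounded and tend to zero in $L^1(\Sigma)$. So $\Delta U\to0$ in $L^2$, and $\operatorname{osc}U\to0$. Therefore $\max w(Z,\cdot)\le\big((1-\delta)^{-2}+o(1)\big)A(Z)$. Since $\delta$ is arbitrary and $\bar w=A$, we obtain $\int|w-A|=o(A)$.

(2) Now $\Delta U$ is bounded, so $v=w/z^2$ lies between positive constants. In the variable $\tau=\log z$,
$$v_{\tau\tau}+3v_\tau+2v+\Delta\log v=2.$$
By elliptic estimates $v$ decreases smoothly to a limit $v_\infty$ with $\Delta\log v_\infty+2v_\infty=2$. This says that $v_\infty h$ has curvature one.

Change $h$ so that $v_\infty=1$. Then $y=v-1\ge0$ solves a linear uniformly elliptic equation. By Harnack's inequality, $y$ and its derivatives are $O(\bar y)=O(a/z+m/z^2)$. The function $\psi=w-A$ has mean zero, is $O(z)$, and satisfies
$$z^2\psi_{zz}+\Delta\psi=z^2\Delta\big(y-\log(1+y)\big)=O(z^{-\epsilon}).$$
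The first nonzero eigenvalue of $-\Delta$ is $2$. So $n=\|\psi\|_{L^2(\Sigma)}$ satisfies $z^2n''\ge2n-Cz^{-\epsilon}$ where $n>0$. Comparing with $C'z^{-\epsilon}+\delta z^2$ and letting $\delta\to0$, we get $n=O(z^{-\epsilon})$. Elliptic estimates finish the proof. ∎

By Lemmas 3.3 and 3.5, every admissible solution satisfies, for each $\alpha>0$,
$$C^{-1}A\le w\le CA,\qquad |w-A|\le C\qquad\text{on }[\alpha,z_1)\times\Sigma. \tag{10}$$

### 3.3 Cusps, bolts, nuts and rings

**Proposition 3.6.** *Let $w$ be admissible, let $g$ be the metric (1), and fix $Z\in(0,z_1)$.*

1. *In the cusp case, $\{z\ge Z\}$ is complete and has finite volume.*
2. *In the other four cases of the table, $\{z\geq Z\}$ is compactified smoothly by a fixed surface, a fixed point or a free orbit. The circle action on the result is semi-free.*
3. *If $p=0$ and $a\ge2$, the completion of $\{z\geq Z\}$ is not a manifold.*

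*Proof.* **Cusp.** For large $Y$, rescale $z$ by $1/Y$, the flat coordinates of $\Sigma$ by $\sqrt{A(Y)}/Y$, and $w$ by $1/A(Y)$. This preserves (2). By (10), the rescaled solution has bounded derivatives on $[\frac12,2]\times\mathbb R^2$. It is periodic under a lattice whose mesh tends to zero, so it is $C^1$-close to its mean. Hence $V=1-zA'/(2A)+o(1)\ge\frac13$ for large $z$. Completeness follows from (4), and finiteness of the volume from (5).

**Bolt.** Put $s=1-z$ and $v=w/s$. The zero of $A$ at $z=1$ is simple, so $v$ lies between positive constants. With $s=|y|^2/4$, $y\in\mathbb R^4$, equation (2) becomes
$$\Delta_yv+\Delta\log v=2K.$$
The set $\{y=0\}$ has codimension four, so it is removable for bounded solutions. Thus $v$ is smooth and radial in $y$, hence a smooth function of $s\ge0$.

It follows that $V-\frac1{2s}$, $Vw$ and $\mathrm d\theta$ are smooth up to $s=0$, and that $Vw>0$ there. In a suitable gauge $\theta$ is smooth up to $s=0$ as well. With $r^2=2s$,
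$$V\mathrm dz^2+V^{-1}\theta^2=\mathrm dr^2+r^2\theta^2+F_1\,\mathrm ds^2+F_2\,s^2\theta^2,$$
where $F_1$ and $F_2$ are smooth. So $g$ extends smoothly over the zero section of the disc bundle.

**The $(1,1)$-nut.** Put $s=\frac12-z$, so that $A=s^2$, and let $v=w/s^2$ and $\tau=-\log s$. Then
$$v_{\tau\tau}-3v_\tau+2v+\Delta\log v=2,$$
and all derivatives of $\log v$ are bounded. We claim that $v$ converges exponentially. Write $v=1+\Delta\psi$ with $\bar\psi=0$, and consider the dual Onofri functional (compare [ChL])
$$F(v)=\int_\Sigma\big(v\log v-|\nabla\psi|^2\big).$$
Its gradient $G(v)$ is the mean-zero part of $\log v+2\psi$. The equation reads $G=3\psi_\tau-\psi_{\tau\tau}$. Therefore
$$E=F-\tfrac12\|\nabla\psi_\tau\|^2\qquad\text{satisfies}\qquad E'=-3\|\nabla\psi_\tau\|^2,$$
where the norms are those of $L^2(\Sigma)$.

The function $v_\tau$ solves a linear elliptic equation with smoothly bounded coefficients. Interior estimates bound its $C^k$ norms at time $\tau$ by its $H^{-1}$ norm on $[\tau-1,\tau+1]\times\Sigma$, hence by $C\big(E(\tau-1)-E(\tau+1)\big)^{1/2}$.

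As $E$ is bounded, $v_\tau\to0$. So $v$ approaches a compact part of the set $\mathcal R$ of critical points of $F$. This set consists of the densities of conformal metrics of curvature one. It is a connected three-manifold, on which $F=0$. The kernel of the Hessian at $v_0\in\mathcal R$ is given by the first eigenfunctions of $v_0h$, so it equals $T_{v_0}\mathcal R$. Hence, for large $\tau$,
$$|F(v)|\le C\,\mathrm{dist}_{L^2}(v,\mathcal R)^2\le C\|G(v)\|^2,$$
and consequently
$$0\le E(\tau+1)\le F(v(\tau))\le C\big(E(\tau-1)-E(\tau+1)\big).$$
So $E$ and $v_\tau$ decay exponentially, which proves the claim.

After a change of $h$, we have $w=s^2(1+O(s^\delta))$ and $V=\frac1{2s}(1+O(s^\delta))$ for some $\delta\in(0,\frac12)$, with all derivatives along $s\partial_s$ and $\Sigma$. Integrating (3) from $s=0$ shows that, in a suitable gauge, $\theta=\theta_0+O(s^\delta)$, where $\theta_0$ is the Hopf connection. With $r^2=2s$,
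$$z^2g=\mathrm dr^2+r^2\big(\tfrac14h+\theta_0^2\big)+O(r^{2\delta}).$$
Here and below, the error is measured in the flat model metric, and its gradient is larger by one factor $1/r$.

**The case $p=0$, $a\ge1$.** Lemma 3.5 gives $Vw=az/2+O(1)$. With $r^2=2a/z$ and $\mathrm d\theta_0=\frac a2\,\mathrm dA_h$, we obtain in the same way
$$g=\mathrm dr^2+r^2\big(\tfrac14h+a^{-2}\theta_0^2\big)+O(r^2).$$
The model is the flat cone $\mathbb R^4/\mathbb Z_a$. The completion adds one point, and it is a manifold only if $a=1$.

**Ring.** Lemma 3.5 gives $Vw=m+O(z^{-1/2})$. With $r=1/z$ and an angle $\phi$ along the orbits,
$$g=m(\mathrm dr^2+r^2h)+m^{-1}\mathrm d\phi^2+O(r^{1/2}).$$
The model is the flat space $\mathbb R^3\times S^1$.

**Smoothness at nuts and rings.** In these three cases $g$ extends over a point or a circle as a metric of class $W^{1,q}$ for some $q>4$. The added set has codimension at least three, so there are cut-off functions around it whose gradients tend to zero in $L^{4/3}$. Thus $g$ satisfies the Einstein equation weakly across this set. It is therefore smooth in harmonic coordinates [DK; Ta, Chapter 3]. The circle acts by isometries, hence smoothly, and it acts semi-freely in each model. ∎

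## 4 Measures as boundary values

We now study $z\to0$. For a solution $w$ with $\bar w=A$, define its *potential* $\varphi$ by $\Delta\varphi=w-A$ and $\bar\varphi=0$. Equation (2) and Jensen's inequality give
$$\varphi_{zz}=-\log w+\overline{\log w}\ \le\ -\log(w/A). \tag{11}$$
For a measure $\nu$ of mass $4\pi m$, let $\varphi_\nu$ be the upper semicontinuous function of mean zero with $\Delta\varphi_\nu=\nu-A(0)$.

We shall use the following standard fact, and its counterpart for minima. Let $D(z,x)$ be locally $C^{1,1}$ in $z$, uniformly in $x\in\Sigma$. Suppose that, for almost every $z$, one has $D_{zz}\ge-e(z)$ at the maximum points of $D(z,\cdot)$. Then $(\max_\Sigma D)''\ge-e$ as distributions.

### 4.1 The boundary measure

**Proposition 4.1.** *If $w$ is admissible, then $w\,\mathrm dA_h$ converges weakly, as $z\to0$, to a measure $\nu$ without atoms. For some $C$, the functions $\varphi(z,\cdot)+Cz$ decrease to $\varphi_\nu$ as $z$ decreases to $0$.*

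*Proof.* Fix $Z\in(0,z_1)$. Since $V>0$, we have $w\ge cz^2$ on $(0,Z]$. Together with $\bar w=A$ and (11), this gives
$$\|\varphi_{zz}\|_{L^1(\Sigma)}\le C(1+|\log z|),\qquad \varphi_{zz}\le C(1+|\log z|).$$
Integrating from $Z$, we obtain
$$\|\varphi_z\|_{L^1(\Sigma)}\le C,\qquad \varphi_z\ge-C. \tag{12}$$
So $\varphi$ converges in $L^1$, and $w\,\mathrm dA_h$ converges to a measure $\nu$. The decreasing limit of $\varphi+Cz$ is $\varphi_\nu$.

Taylor's formula at $Z$ and (11) give, almost everywhere on $\Sigma$,
$$-\varphi_\nu=\int_0^Zz\log w\,\mathrm dz+O(1).$$
By Jensen's inequality for the probability density $2z/Z^2$,
$$e^{-2\varphi_\nu/Z^2}\le C\int_0^Zz\,w\,\mathrm dz\ \in L^1(\Sigma).$$
As $Z$ can be arbitrarily small, $e^{-N\varphi_\nu}$ is integrable for every $N$. An atom of mass $b$ would give $\varphi_\nu\le\frac b{2\pi}\log r+C$, with $r$ the distance to the atom. This is a contradiction. ∎

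### 4.2 Uniqueness

**Proposition 4.2.** *Two admissible solutions $w_1,w_2$ with the same boundary measure $\nu$ coincide.*

*Proof.* Set
$$\Phi_i=\varphi_i-\int_0^z(z-\sigma)\,\overline{\log w_i}(\sigma)\,\mathrm d\sigma.$$
Then $(\Phi_i)_{zz}=-\log w_i$, and $\Phi_i-\varphi_i=O(z)$ near $z=0$. Fix $Z\in(0,z_1)$. For small $\varepsilon>0$ and $0<z\le Z$, put
$$D_\varepsilon(z,\cdot)=\Phi_2(z,\cdot)-\Phi_1(z+\varepsilon,\cdot),\qquad M_\varepsilon(z)=\max_\Sigma D_\varepsilon(z,\cdot).$$

At a maximum point $\Delta D_\varepsilon\le0$, so $w_2(z)\le w_1(z+\varepsilon)+C\varepsilon$ there. Since $w_1(z+\varepsilon)\ge cz^2$, it follows that
$$(D_\varepsilon)_{zz}=\log\frac{w_1(z+\varepsilon)}{w_2(z)}\ \ge\ -e_\varepsilon(z),\qquad e_\varepsilon(z)=\log\Big(1+\frac{C\varepsilon}{z^2}\Big).$$
Hence $M_\varepsilon''\ge-e_\varepsilon$, and $\int_0^\infty e_\varepsilon=O(\sqrt\varepsilon)$.

The function $\Phi_1(\varepsilon,\cdot)$ is continuous. So Proposition 4.1 and Dini's argument for decreasing families give
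$$\limsup_{z\to0}M_\varepsilon(z)\le\sup_\Sigma\big(\varphi_\nu-\Phi_1(\varepsilon,\cdot)\big)\le C\varepsilon.$$
Consequently $M_\varepsilon(z)\le\frac zZM_\varepsilon(Z)+O(\sqrt\varepsilon)$. Letting $\varepsilon\to0$ and then exchanging $w_1$ and $w_2$, we find $|\Phi_2-\Phi_1|\le Cz$ near $z=0$.

The same computation with $\varepsilon=0$ shows that $\max_\Sigma(\Phi_2-\Phi_1)$ and $\max_\Sigma(\Phi_1-\Phi_2)$ are convex on $(0,z_1)$. Their sum is $\operatorname{osc}(\varphi_2-\varphi_1)$, which is therefore convex, non-negative and tends to zero at $z=0$. By (10) it is bounded, and it tends to zero at $z_1$ if $z_1<\infty$. So it vanishes identically, and $w_1=w_2$. ∎

### 4.3 Existence

**Proposition 4.3.** *Every measure $\nu\ge0$ of mass $4\pi m$ without atoms is the boundary measure of an admissible solution. For this solution $V$ is bounded below by a positive constant near $z=0$.*

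*Proof.* If $m=0$, take $w=A$. Then $V\to\frac12$ as $z\to0$.

Let $m>0$. Choose smooth positive densities $w_{0,k}$ of mass $4\pi m$ which converge weakly to $\nu$. Let $w_k$ be the solutions of Proposition 3.4 and $\varphi_k$ their potentials. All constants below are independent of $k$.

**Step 1: for every small $Z>0$ we have $\varphi_k\ge-C_Z$ on $[Z,z_1)\times\Sigma$.**

Put $N=2/Z^2$ and $\varphi^0=\varphi_k(0,\cdot)$. Since $\nu$ has no atoms, $\Sigma$ is covered by finitely many discs on which $w_{0,k}$ has arbitrarily small mass for large $k$. The Brezis–Merle inequality [BM, Theorem 1] states that
$$\int_De^{(4\pi-\delta)|u|/\|\Delta u\|_{L^1}}\le C(D,\delta)$$
for functions $u$ vanishing on the boundary of a planar disc $D$. It therefore gives $\int_\Sigma e^{-2N\varphi^0}\le C$.

Let $f$ be $e^{-N\varphi^0}$ divided by its mean. Then $f\geq c\,e^{-N\varphi^0}$, and $f$ is bounded in $L^2$. So the mean-zero solution of $\Delta\rho=f-1$ satisfies $|\rho|\le C$.

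Put $\lambda(z)=(1-z/Z)_+^2$. For small $Z$ we can choose a smooth function $\kappa(z)\ge0$, supported in $[0,2Z]$, such that
$$cz\le\kappa\le A-\lambda A(0)\quad\text{on }[0,Z],\qquad\qquad \kappa\le A/2\quad\text{on }[Z,2Z].$$
Define $\psi=\lambda\varphi^0+\kappa\rho$ and $D=\varphi_k-\psi$. Then $D=0$ at $z=0$. At a minimum point of $D(z,\cdot)$ we have
$$w_k\ \ge\ A+\Delta\psi=\big(A-\lambda A(0)-\kappa\big)+\lambda w_{0,k}+\kappa f.$$
We combine this with (11) in three ranges.

- For $z<Z$ we have $w_k\ge\kappa f$, so $(\varphi_k)_{zz}\le N\varphi^0+C(1+|\log z|)$. Since $\lambda''=N$, the unbounded terms $N\varphi^0$ cancel in $D_{zz}$, and $D_{zz}\le C(1+|\log z|)$.
- For $Z<z<2Z$ we have $w_k\ge A/2$, so $D_{zz}\le C$.
- For $z>2Z$ we have $w_k\ge A$, so $D_{zz}\le0$.

Thus $(\min_\Sigma D)''\le b$, where $b\ge0$ is integrable, supported in $[0,2Z]$ and independent of $k$. The function
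$$\min_\Sigma D+\int_0^z\!\int_\sigma^\infty b$$
is concave and vanishes at $z=0$. By (10) it is bounded below, and it has a non-negative limit at $z_1$ if $z_1<\infty$. So it is non-negative. As $\psi=\kappa\rho$ for $z\ge Z$, Step 1 follows.

**Step 2: convergence.**

The potentials $\varphi_k$ have mean zero and satisfy $\Delta\varphi_k\ge-A$. So they are bounded above, locally uniformly in $z$. By (11), the functions $U_\eta$ of Section 3.2 associated with $w_k$ satisfy
$$U_\eta-\overline{U_\eta}=-\int\eta''\varphi_k\,\mathrm dz.$$
By Step 1 their oscillation is bounded for each $\eta$. Then (8) and (9) bound $\log w_k$ on compact subsets of $(0,z_1)\times\Sigma$.

By elliptic estimates a subsequence converges smoothly to a solution $w$ with $\bar w=A$ and $V\ge0$. By (4), (5) and the strong maximum principle, $V>0$.

If $p=0$ and $z_1=\infty$, the lower barrier in (6) gives $w\ge z^2$. The limit of $w/z^2$ has mean one, so it equals one. Hence $w$ is admissible.

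**Step 3: the boundary value.**

Because of the smooth convergence near a fixed level $z=Z$, the constant in (12) is uniform in $k$. So $\|\varphi_k(z,\cdot)-\varphi_k(0,\cdot)\|_{L^1}\le Cz$, and the boundary measure of $w$ is $\nu$. For the same reason the right-hand side of (7) is uniformly positive. This bounds $V$ from below on $(0,Z]\times\Sigma$. ∎

**Proof of Theorem 1.1.** Let $(M,g,X)$ be a complete proper circle four-manifold. Proposition 2.2 provides $\Sigma$, $L$ and a solution $w$ with $V>0$. If $p=0$ and $z_1=\infty$, Lemma 3.5 singles out the metric $h$ for which $w$ is admissible, and Proposition 3.6 gives $a\in\{0,1\}$. So one row of the table holds. Proposition 4.1 provides the atomless measure $\nu$. All these objects are defined intrinsically by $g$, $X$ and the orientation.

They determine $w$ by Proposition 4.2, and hence $\theta$ up to gauge. They therefore determine $M$, which is the metric completion of the region (1).

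Conversely, let $(\Sigma,L,\nu)$ be as in the table. Proposition 4.3 provides $w$, and Proposition 2.1 provides the metric (1). By Proposition 3.6 it extends to the manifold listed in the table, with a semi-free circle action, and the region $\{z\geq Z\}$ is complete. The levels of $z$ are compact, and $|\nabla\log z|^2=1/V$ is bounded near $z=0$. So the metric is complete. Since $t=1/z$, it defines a proper circle four-manifold with the given data. ∎

**Proof of Corollary 1.2.** The first assertion is the cusp row of Theorem 1.1. For a constant density, uniqueness gives $w=az+m$. With $\gamma=m/a$,
$$g=\frac1{2z^2}\left(\frac{z+2\gamma}{z+\gamma}\,\mathrm dz^2+a(z+2\gamma)\,h+4\,\frac{z+\gamma}{z+2\gamma}\,\theta^2\right),\qquad \mathrm d\theta=\frac a2\,\mathrm dA_h.$$
This is the Riemannian metric of [CM, Theorem 1.2] with $\Lambda=-3$ and $\rho=z$. It is complex hyperbolic for $\gamma=0$. ∎

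**Remark 4.4.** In every row that allows $\nu=0$, the corresponding metric is locally complex hyperbolic. Indeed, in that case $w=A$, and $z^{-2}(\mathrm dz\wedge\theta-Vw\,\mathrm dA_h)$ is a Kähler form for $g$ inducing the opposite orientation. A Kähler–Einstein surface which is self-dual for its complex orientation has constant holomorphic sectional curvature. In particular, the borderline Euler number $a=p-1$ for bolts of genus $p\geq2$, which is excluded in the Poincaré–Einstein setting of [LL1], is attained exactly by complex hyperbolic metrics.
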